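\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\bw}{\textstyle\bigwedge}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\RG}{R\Gamma}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
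\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[A modular Bott theorem on projective space]{A modular Bott theorem for simple functors on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bott's theorem computes the cohomology of irreducible homogeneous bundles on projective space in characteristic zero. In characteristic $p>0$ these bundles are twists of $L_\la\Omega$, where $L_\la$ is a simple polynomial functor. We determine their cohomology tables, for every $p$ and in every dimension, whenever the $p$-adic digits of $\la$ are special in the sense of Mathieu and Papadopoulo. For a single digit, the intermediate cohomology of each twist is zero or one simple module in one degree, given by a periodic form of Bott's algorithm. For several digits, the cohomology characters are given by a product of explicit Frobenius twisted matrices, a cohomological form of Steinberg's tensor product theorem. The proofs rest on a reciprocity law, valid for all simple functors, which expresses the cohomology in terms of minimal tilting complexes for a Howe dual group.
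\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The following problem is answered in characteristic zero by Bott's theorem \cite{bott}, and is largely open in positive characteristic.

\begin{problem}[{\cite[Problem~1.2]{KMRR}}]\label{pb:tables}
For a polynomial functor $\mc P$, compute the cohomology of all twists of $\mc P\Omega$, where $\Omega$ is the cotangent bundle of projective space.
\end{problem}

Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR} recently solved Problem~\ref{pb:tables} for divided powers, and they point out that exterior powers were the only family understood before. Thus the solved cases correspond to partitions with one row or one column. Bott's theorem concerns all irreducible homogeneous bundles, and in characteristic $p$ these come from the simple functors $L_\la$.

In this paper we solve Problem~\ref{pb:tables} for every simple functor whose $p$-adic digits are special partitions. This class contains shapes with arbitrarily many rows and columns. It includes every composition factor of every symmetric or divided power, and every Schur functor once $p$ is large enough, so Bott's theorem for projective space is a limiting case. On the projective plane it accounts for all irreducible homogeneous bundles. For the remaining simple functors we do not obtain a closed formula. We do reduce the problem, uniformly in the dimension of the projective space, to one about tilting complexes for $\GL_{\la_1}$.

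\smallskip

\noindent{\bf The main objects.} Let $\kk$ be an algebraically closed field of characteristic $p>0$, let $V=\kk^n$ with $n\geq 3$, and put $S=\Sym(V)$ and $\PP=\mathbb{P}V=\operatorname{Proj}(S)$. We write $\la'$ for the conjugate of a partition $\la$, and $L_\la$ for the simple polynomial functor of highest weight $\la$. The character of a representation $N$ of the diagonal torus $\mathbb T\subset\GL(V)$ is denoted by $[N]\in\ZZ[z_1^{\pm1},\dots,z_n^{\pm 1}]$. We set
\[\ell_\la=[L_\la V],\qquad \be_a=[\bw^aV].\]
We call $H^1,\dots,H^{n-2}$ the \defi{intermediate cohomology}. For the bundles $\mc P\Omega(e)$ it determines the characters of $H^0$ and $H^{n-1}$ (Lemma~\ref{lem:extreme}).

For $1\leq m\leq p-1$, a partition $\la$ is \defi{$m$-special} if
\[\la_1\leq m\quad\text{and}\quad \la'_1-\la'_m\leq p-m.\]
Only the empty partition is $0$-special, and \defi{special} means $m$-special for some $m$. For special $\la$, the character $\ell_\la$ is given by a tableau formula of Mathieu and Papadopoulo \cite[Theorem~4.3]{MP}. An $m$-special partition is determined by its size and by its \defi{residue set}
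\[\Res_m(\la)=\{\la'_k+m-k \bmod p\ :\ 1\leq k\leq m\},\]
which is an $m$-element subset of $\ZZ/p$.

\smallskip

\noindent{\bf The main ideas.} Let $W$ be a vector space of dimension $m\geq\la_1$. By Howe duality, $L_\la\Omega$ is the multiplicity space of an indecomposable tilting $\GL(W)$-module in $\bw(\Omega\oo W)$. Multiplicity spaces make sense on the derived category of $\GL(W)$, and they commute with taking cohomology. The Koszul complex on $\mathbb PV\times\mathbb PW$ then moves the calculation from $\mathbb PV$ to $\mathbb PW$, with error terms that lie outside the intermediate degrees. When $\la$ is special we only need the answer in the Verlinde category of $\GL(W)$, and there Bott's theorem holds with the affine Weyl group in place of the Weyl group. The same transfer bounds the weights of the intermediate cohomology. This forces Frobenius pushforwards to split into bundles of differential forms, which lets us pass from one digit to the next.

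\smallskip

\noindent{\bf A periodic Bott algorithm.} Fix an $m$-special partition $\la$ of $d$, with $1\leq m\leq p-1$. Extend its column lengths to a non-increasing sequence $(c_k)_{k\in\ZZ}$, and define a strictly increasing sequence $(t_k)_{k\in\ZZ}$, by
\begin{equation}\label{eq:ck-tk}
c_k=\la'_k\ \ (1\leq k\leq m),\qquad c_{k+m}=c_k-(p-m),\qquad t_k=d+k-1-c_k.
\end{equation}
Let $\mu(k)$ be the $(m-1)$-special partition of $t_k$ with
\begin{equation}\label{eq:def-muk}
\Res_{m-1}(\mu(k))=\Res_m(\la)\setminus\{c_k+m-k\bmod p\}.
\end{equation}
If there is no such partition we put $L_{\mu(k)}=0$.

\begin{theorem}\label{thm:bott}
Let $\la$ be $m$-special. For $1\leq j\leq n-2$ and $e\in\ZZ$ there is an isomorphism of $\GL(V)$-modules
\[H^j(\PP,L_\la\Omega(e))\simeq\begin{cases}L_{\mu(k)}V&\text{if }(j,e)=(c_k,t_k)\text{ for some }k\in\ZZ,\\ 0&\text{otherwise.}\end{cases}\]
\end{theorem}

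For $1\leq k\leq m$ the columns of $\mu(k)$ are $(c_1+1,\dots,c_{k-1}+1,c_{k+1},\dots,c_m)$, as in Bott's algorithm. The other values of $k$ give new cohomology. They do not contribute when $m=\la_1$ and $\la_1+\la'_1\leq p$, in which case $L_\la$ is the Schur functor $\mathbb S_\la$.

\begin{example}
Let $p=5$, $\la=(3,3,3,2,1)$, $m=3$ and $n\geq 9$. The non-zero intermediate groups $H^j(\PP,L_\la\Omega(e))=L_\mu V$ are as follows.
{\small\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccc}
e&1&2&4&6&7&9&11&12&14&16&17\\ \hline
j&7&7&6&5&5&4&3&3&2&1&1\\
\mu'&(1)&(2)&(2,2)&(4,2)&(4,3)&(6,3)&(6,5)&(7,5)&(7,7)&(9,7)&(9,8)
\end{array}\]}%
Bott's algorithm for $\mathbb S_\la$ produces only $e=7,9,11$. The twists $e=16,17$ have dominant highest weight, so they exhibit the failure of Kempf vanishing for irreducible bundles.
\end{example}

\begin{example}\label{ex:stable}
For $e=0$ the only possible $\mu$ is the empty partition. For $n\gg0$, it follows that $L_\la\Omega$ has non-zero cohomology if and only if $\Res_m(\la)\supseteq\{0,\dots,m-2\}$. The cohomology is then one-dimensional, in degree $d-(m-1)\lfloor d/p\rfloor$. For $m=p-1$ this is the formula of Raicu and VandeBogert \cite{RV} for the stable cohomology of truncated symmetric powers.
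\end{example}

\noindent{\bf A Steinberg formula for cohomology.} For a homogeneous polynomial functor $\mc P$, the character of $H^i(\PP,\mc P\Omega(e))$ is homogeneous of degree $e$. We can therefore record all twists in the formal series
\[h^i(\mc P\Omega)=\sum_{e\in\ZZ}\,[H^i(\PP,\mc P\Omega(e))],\qquad 0\leq i\leq n-2,\]
whose degrees are bounded below. We define the \defi{cohomology matrix} of $\mc P$ by
\[\bH(\mc P)=\left(h^i(\Omega^b\oo\mc P\Omega)\right)_{0\leq b,i\leq n-2},\]
with rows indexed by $b$. Its top row answers Problem~\ref{pb:tables}. The cohomology matrix $\bJ$ of the constant functor $\kk$ is triangular and invertible. With $E=\prod_i(1-z_i)$, its entries are
\[\bJ_{0,0}=\frac1E,\qquad \bJ_{b,0}=\frac1E\sum_{a>b}(-1)^{a-b-1}\be_a\ \ (b\geq1),\qquad \bJ_{b,i}=\delta_{b,i}\ \ (i\geq 1).\]
Write $F$ for the substitution $z_i\mapsto z_i^p$, and define the \defi{transfer matrix}
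\[\bM(\mc P)=\bH(\mc P)\cdot F(\bJ)^{-1}.\]

\begin{theorem}\label{thm:steinberg}
Suppose that every composition factor $L_\nu$ of $\mc P$ has $\nu_1\leq p-1$. Then the entries of $\bM(\mc P)$ are Laurent polynomials with non-negative coefficients. For every homogeneous polynomial functor $\mc Q$, with Frobenius twist $\mc Q^{(1)}$, we have
\begin{equation}\label{eq:one-step}
\bH\big(\mc P\oo\mc Q^{(1)}\big)=\bM(\mc P)\cdot F\big(\bH(\mc Q)\big).
\end{equation}
In particular, if $\la=\la^0+p\la^1+\dots+p^s\la^s$ and every partition $\la^r$ is special, then
\begin{equation}\label{eq:product}
\bH(L_\la)=\bM(L_{\la^0})\cdot F\big(\bM(L_{\la^1})\big)\cdots F^{s-1}\big(\bM(L_{\la^{s-1}})\big)\cdot F^s\big(\bH(L_{\la^s})\big).
\end{equation}
\end{theorem}

There is no cancellation in \eqref{eq:product}. To make the formula explicit we need the remaining rows of $\bH(L_\la)$ for $m$-special $\la$. With the notation \eqref{eq:ck-tk}, let $\gamma_e=(-1)^{c_k}\ell_{\mu(k)}$ if $e=t_k$, and let $\gamma_e=0$ if $e$ is none of the $t_k$. Put
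\begin{equation}\label{eq:def-uv}
u(e)=d-e-1+\min\{k:t_k\geq e\},\qquad v(e)=d-e-(m-1)\left\lfloor\frac{d-e}{p}\right\rfloor.
\end{equation}

\begin{theorem}\label{thm:forms}
Let $\la$ be an $m$-special partition of $d$, let $1\leq b\leq n-2$ and $e\in\ZZ$. Set $u=u(e-b)$, $v=v(e)+b$, and
\[\chi^+=\sum_{a=0}^b(-1)^{b-a}\be_a\,\gamma_{e-a},\qquad \chi^-=\sum_{a=b+1}^n(-1)^{a-b-1}\be_a\,\gamma_{e-a}.\]
For $1\leq i\leq n-2$ we have $[H^i(\PP,\Omega^b\oo L_\la\Omega(e))]=\eta^i$, where the $\eta^i$ not listed below are zero:
\[
\begin{array}{lll}
e\leq d,\ v\leq u:&\eta^u=(-1)^u\chi^+;&\\[2pt]
e\leq d,\ v>u:&\eta^u=(-1)^u\chi^-,&\eta^v=(-1)^v(\chi^+-\chi^-);\\[2pt]
e>d,\ v+1\geq u:&\eta^u=(-1)^u\chi^-;&\\[2pt]
e>d,\ v+1<u:&\eta^u=(-1)^u\chi^+,&\eta^{v+1}=(-1)^v(\chi^+-\chi^-).
\end{array}
\]
\end{theorem}

Theorems~\ref{thm:bott} and~\ref{thm:forms}, with Lemma~\ref{lem:extreme} for the column $i=0$, give every entry of every matrix in \eqref{eq:product}.

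\begin{example}
Let $n\geq 4$ and $\la=(p+1)=(1)+p\cdot(1)$. The top row of $\bM(L_{(1)})$ is $(g,1,0,\dots,0)$, where $g=(\be_1-1)F(E)/E-F(\be_1)+1$. Theorem~\ref{thm:forms} gives $h^1(\Omega\oo\Omega)=\be_1+\be_2$ and $h^2(\Omega\oo\Omega)=1$. Hence the intermediate cohomology of all twists of $L_{(p+1)}\Omega$ is given by
\[h^1=(\be_1-1)\frac{F(E)}{E}+1+F(\be_2),\qquad h^2=1.\]
\end{example}

\noindent{\bf Arbitrary simple functors.} Every bounded complex of finite dimensional $\GL(W)$-modules is quasi-isomorphic to a unique minimal complex of tilting modules. Write $T(\nu)$ for the indecomposable tilting module of highest weight $\nu$. For a dominant weight $\kappa$ of $\GL_{m-1}$, let $T_\kappa\Omega_W$ be the bundle on $\mathbb PW$ associated with $T(\kappa)$ and the cotangent bundle $\Omega_W$.

\begin{theorem}\label{thm:reciprocity}
Let $\la$ be any partition of $d$, let $m=\dim W\geq\max(\la_1,1)$, and let $1\leq j\leq n-2$. Then
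\[[H^j(\PP,L_\la\Omega(e))]=\sum_{|\mu|=e,\ \mu_1\leq m-1}N^j_{\la,\mu}\cdot\ell_\mu,\]
where $N^j_{\la,\mu}$ is the multiplicity of $T(\la')$ in degree $j+e-d$ of the minimal tilting complex of $\RG(\mathbb PW,T_{\mu'}\Omega_W(d))$. In particular, $N^j_{\la,\mu}$ does not depend on $n$.
\end{theorem}

\noindent{\bf Related work.} The vanishing of cohomology for divided powers of $\Omega$ was characterized in \cite{GR}, and the characters were found in \cite{KMRR}, extending Donkin's recursion for the plane \cite{donkin-flag}. The formulas of \cite{KMRR} involve Verlinde algebras of $\operatorname{SU}(2)$, $(p-2)$-special partitions, and a Frobenius twisted product of matrices. They suggested looking at Verlinde categories of higher rank, although our proofs do not use them. For the single twist $e=0$ and $n\gg0$, a K\"unneth formula and invariance under Frobenius are proved in \cite{RV}. Theorem~\ref{thm:steinberg} is a counterpart of these for all twists. See \cite{GRV} for related open questions.

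The use of Howe duality and the Verlinde category to study special simple modules is due to Mathieu and Papadopoulo \cite{MP}, building on \cite{donkin-tilting,GM}. Minimal tilting complexes modulo negligible modules were studied by Gruber \cite{gruber}, whose result on Weyl modules is dual to the dominant case of Proposition~\ref{prop:verlinde-bott}. Lemma~\ref{lem:splitting} is a multigraded form of results of Horrocks \cite{horrocks} and Goto \cite{goto}.

\smallskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} recalls the facts we need about tilting modules. In Section~\ref{sec:reciprocity} we compare the two projective spaces and prove Theorem~\ref{thm:reciprocity}. Section~\ref{sec:verlinde} computes cohomology on $\mathbb PW$ in the Verlinde category, and Section~\ref{sec:frobenius} treats Frobenius pushforwards. Theorems~\ref{thm:bott}, \ref{thm:steinberg} and~\ref{thm:forms} are proved in Section~\ref{sec:characters}.

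\section{Preliminaries}\label{sec:prelim}

Our reference for representations of reductive groups is \cite{jantzen}.

\subsection{The extreme cohomology groups}
Let $\mc R=\Omega(1)$ be the kernel of $V\oo\mc O_\PP\to\mc O_\PP(1)$. For a dominant weight $\nu\in\ZZ^{n-1}$, Kempf vanishing identifies $\RG(\PP,\mathbb S_\nu\mc R(f))$ with the cohomology of the line bundle of weight $(f,\nu)$ on the flag variety of $V$.

\begin{lemma}\label{lem:extreme}
Let $\mc P$ be homogeneous of degree $d$, and let $\operatorname{ch}_{\mc P}$ be the character of $\mc P(\kk^{n-1})$. Then $H^0(\PP,\mc P\Omega(e))=0$ if $(n-1)e<nd$, and $H^{n-1}(\PP,\mc P\Omega(e))=0$ otherwise. Moreover,
\[\sum_{j}(-1)^j[H^j(\PP,\mc P\Omega(e))]=\sum_{i=1}^n\frac{z_i^e\cdot\operatorname{ch}_{\mc P}(z_l/z_i:l\neq i)}{\prod_{l\neq i}(1-z_l/z_i)}.\]
\end{lemma}

\begin{proof}
The last assertion is the fixed point formula. For the vanishing we may assume that $\mc P=L_\nu$, where $\nu$ has at most $n-1$ parts, so that $\nu_{n-1}\leq d/(n-1)\leq\nu_1$. The bundle $L_\nu\Omega(e)$ embeds in $\mathbb S_\nu\mc R(e-d)$, so it has sections only if $e-d\geq\nu_1$. The same argument for the Serre dual shows that $H^{n-1}$ is non-zero only if $d-e-n\geq-\nu_{n-1}$.
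\end{proof}

\subsection{Tilting complexes}
Let $W$ have dimension $m\geq1$, and let $G=\GL(W)$. Exterior powers of $W$ are tilting modules, and tilting modules are closed under duals and tensor products \cite[Chapter~II.E]{jantzen}. The bounded derived category of finite dimensional $G$-modules is equivalent to the bounded homotopy category of tilting modules \cite[Section~1.5]{BBM}.

For a tilting module $M$, let $\Phi_\nu(M)$ be the quotient of $\Hom_G(T(\nu),M)$ by the subspace of maps that are not split injective. This is an additive functor, and $\dim\Phi_\nu(M)$ is the multiplicity of $T(\nu)$ in $M$. Applied termwise to tilting complexes, $\Phi_\nu$ is a triangulated functor on the derived category. It kills the differentials of a minimal complex, so $\dim H^i\Phi_\nu(X)$ is the multiplicity of $T(\nu)$ in degree $i$ of the minimal complex of $X$.

Let $\mc D$ be the bounded derived category of finite dimensional $(\mathbb T\times G)$-modules. We apply $\Phi_\nu$ to its objects one $\mathbb T$-weight at a time. Let $\mc D^{\geq r}$ consist of the objects $X$ with $H^i\Phi_\nu(X)=0$ for all $\nu$ and all $i<r$. Equivalently, $X$ is represented by a tilting complex in degrees $\geq r$. Define $\mc D^{\leq r}$ similarly. Both classes are closed under extensions and under tensoring with tilting modules. Induction on $r$, using the exact Koszul complex
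\[0\lra\bw^rW\lra\cdots\lra W\oo\Sym^{r-1}W\lra\Sym^rW\lra0\qquad(r\geq 1),\]
shows that
\begin{equation}\label{eq:amplitude}
\Sym^rW\in\mc D^{\geq-r}\quad\text{and}\quad(\Sym^rW)^\vee\in\mc D^{\leq r}\qquad\text{for all }r\geq0.
\end{equation}

\subsection{Howe duality}
We use the following theorem of Donkin \cite[Section~3]{donkin-tilting} (see also \cite{MP}): for $\underline a\in\ZZ_{\geq0}^r$,
\begin{equation}\label{eq:howe}
\bw^{a_1}W\oo\cdots\oo\bw^{a_r}W\simeq\displaystyle\bigoplus_{\la_1\leq m}T(\la')^{\oplus\dim L_\la(\kk^r)_{\underline a}}.
\end{equation}
If $\la$ is a partition of $d$ with $\la_1\leq m$, then the $\GL_r$-module $\Phi_{\la'}(\bw^d(\kk^r\oo W))$ has the character of $L_\la(\kk^r)$, and is therefore isomorphic to it.

\begin{lemma}\label{lem:commute}
For such $\la$, and every $\mathbb T$-equivariant vector bundle $\mc G$ on $\PP$, there are $\mathbb T$-equivariant isomorphisms
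\[H^j(\PP,L_\la\Omega\oo\mc G)\simeq H^j\Phi_{\la'}\RG\big(\PP,\bw^d(\Omega\oo W)\oo\mc G\big).\]
\end{lemma}

\begin{proof}
Use the \v Cech complex of the standard affine cover. On each chart, $\Omega$ and $\mc G$ have bases of weight vectors. Hence every $\mathbb T$-weight space of the \v Cech complex of $\bw^d(\Omega\oo W)\oo\mc G$ is a bounded complex of finite dimensional tilting modules, and $\Phi_{\la'}$ is computed termwise. Since $\Phi_{\la'}(\bw^d(\kk^{n-1}\oo W))\simeq L_\la(\kk^{n-1})$ as $\GL_{n-1}$-modules, the result is the \v Cech complex of $L_\la\Omega\oo\mc G$.
\end{proof}

\section{Reciprocity between two projective spaces}\label{sec:reciprocity}

In this section $\la$ is any partition of $d$ with $\la_1\leq m$, and there is no restriction on $m$. Let $N$ be a finitely generated $\ZZ^n$-graded $S$-module, and write $N_r$ for its part of total degree $r$. For $e\in\ZZ$, consider the Koszul complex on $\mathbb PW$ whose term in cohomological degree $d-s$ is
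\begin{equation}\label{eq:koszul-PW}
\bw^s(V\oo W)\oo N_{e-s}\oo\mc O_{\mathbb PW}(d-s).
\end{equation}
Let $Z_e(N)\in\mc D$ be its hypercohomology complex. Let $K_e(N)$ be the hypercohomology complex of the subcomplex where $s\leq d$. Thus $K_e(N)$ is the complex with terms $\bw^s(V\oo W)\oo N_{e-s}\oo\Sym^{d-s}W$. Both constructions are exact in $N$, and we extend them to bounded complexes by totalization.

\begin{lemma}\label{lem:K-vs-Z}
For a module $N$, the map $H^j\Phi_{\la'}K_e(N)\to H^j\Phi_{\la'}Z_e(N)$ is an isomorphism when $j\geq 1$.
\end{lemma}

\begin{proof}
The cone of $K_e(N)\to Z_e(N)$ is an iterated extension of the contributions of the terms \eqref{eq:koszul-PW} with $s>d$. Such a term contributes only if $s\geq d+m$. Its contribution is then
\[\bw^s(V\oo W)\oo N_{e-s}\oo\big(\Sym^{s-d-m}W\oo\bw^mW\big)^\vee,\]
placed in degree $(d-s)+(m-1)$. By \eqref{eq:amplitude} this lies in $\mc D^{\leq-1}$, and hence so does the cone.
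\end{proof}

For $0\leq b\leq n-2$, let $C^b$ be the truncated Koszul complex
\[\bw^bV\oo S(-b)\lra\cdots\lra V\oo S(-1)\lra S,\]
placed in degrees $0,\dots,b$. Its sheafification is a right resolution of $\Omega^b$.

\begin{lemma}\label{lem:H-vs-K}
For $j\leq n-2$ we have $H^j(\PP,\Omega^b\oo L_\la\Omega(e))\simeq H^j\Phi_{\la'}K_e(C^b)$.
\end{lemma}

\begin{proof}
An exact sequence $0\to\mc A\to\mc B\to\mc C\to0$ of vector bundles gives, in every characteristic, an exact complex
\begin{equation}\label{eq:wedge-res}
0\lra\bw^d\mc A\lra\bw^d\mc B\lra\bw^{d-1}\mc B\oo\mc C\lra\cdots\lra\Sym^d\mc C\lra0.
\end{equation}
Apply this to the Euler sequence tensored with $W$, and then tensor with the sheafification of $C^b(e)$. We obtain a resolution of $\bw^d(\Omega\oo W)\oo\Omega^b(e)$ with terms
\[\bw^s(V\oo W)\oo\Sym^{d-s}W\oo\bw^aV\oo\mc O_\PP(e-s-a)\quad\text{in degree }(d-s)+(b-a),\]
for $0\leq s\leq d$ and $0\leq a\leq b$. Its complex of global sections is $K_e(C^b)$. The cone of the natural map
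\[K_e(C^b)\lra\RG\big(\PP,\bw^d(\Omega\oo W)\oo\Omega^b(e)\big)\]
is therefore an iterated extension of the groups $H^{n-1}$ of these terms. Each is the tensor product of $\Sym^{d-s}W$ with a tilting module, placed in degree at least $(d-s)+(n-1)$. By \eqref{eq:amplitude} the cone lies in $\mc D^{\geq n-1}$. The conclusion follows from Lemma~\ref{lem:commute}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
Since $C^0=S$, the two lemmas give
\begin{equation}\label{eq:H=Z}
H^j(\PP,L_\la\Omega(e))\simeq H^j\Phi_{\la'}Z_e(S)\quad\text{for }1\leq j\leq n-2.
\end{equation}
If $e<0$ then $Z_e(S)=0$. For $e\geq0$, apply \eqref{eq:wedge-res} on $\mathbb PW$. It shows that the complex \eqref{eq:koszul-PW} for $N=S$ is quasi-isomorphic to $\bw^e(V\oo\Omega_W)(d)$ placed in degree $d-e$. The part of $\bw^e(V\oo\Omega_W)$ of $\mathbb T$-weight $\underline a$ is $\bigotimes_i\bw^{a_i}\Omega_W$. By \eqref{eq:howe} for $\GL_{m-1}$, we obtain an isomorphism in $\mc D$:
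\begin{equation}\label{eq:Z-decomp}
Z_e(S)\simeq\bigoplus_{|\mu|=e,\ \mu_1\leq m-1}L_\mu V\oo\RG\big(\mathbb PW,T_{\mu'}\Omega_W(d)\big)[e-d].
\end{equation}
The theorem follows from \eqref{eq:H=Z} and \eqref{eq:Z-decomp}.
\end{proof}

\section{Cohomology in the Verlinde category}\label{sec:verlinde}

In this section we assume that $m\leq p-1$.

\subsection{The Verlinde category}
Let $\rho=(m-1,\dots,1,0)$, and let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\ZZ^m$. The affine Weyl group acts on $\ZZ^m$ by permutations and by the translations $p(\epsilon_a-\epsilon_b)$. Call $y\in\ZZ^m$ \defi{regular} if its entries are distinct modulo $p$. A regular $y$ is conjugate to a unique element $\overline y$ of
\[\mathfrak A=\{x\in\ZZ^m:x_1>\dots>x_m>x_1-p\},\]
namely the one with the same sum and the same set of residues. For $x\in\mathfrak A$ we abbreviate $\Phi^x=\Phi_{x-\rho}$.

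For $x\in\mathfrak A$, the module $T(x-\rho)=\mathbb S_{x-\rho}W$ is simple. Direct sums of the other indecomposable tilting modules are called \defi{negligible}, and they form a tensor ideal \cite{GM,AP}. The quotient by this ideal is the semisimple \defi{Verlinde category}, in which the $\Phi^x$ are the multiplicity space functors. Consequently, for a tilting module $M$ and $X\in\mc D$,
\begin{equation}\label{eq:fusion}
H^i\Phi^x(M\oo X)\simeq\bigoplus_{x'\in\mathfrak A}\Phi^x\big(M\oo T(x'-\rho)\big)\oo H^i\Phi^{x'}(X).
\end{equation}
For $M=W$, Pieri's rule shows that the first factor is one-dimensional if $x-x'$ is some $\epsilon_a$, and is zero otherwise. For $M=W^\vee$ the same holds with $-\epsilon_a$. We call $X\in\mc D$ negligible if $\Phi^x(X)$ is acyclic for all $x\in\mathfrak A$. By \eqref{eq:fusion}, $W\oo X$ is then negligible too.

\subsection{Line bundles}
For $y\in\ZZ^m$, let $I(y)$ be the cohomology complex of the line bundle of weight $y-\rho$ on the flag variety of $W$. The tautological flag filters $W\oo I(y)$ by the complexes $I(y+\epsilon_a)$, with $I(y+\epsilon_m)$ as a subobject and $I(y+\epsilon_1)$ as a quotient. Similarly, $W^\vee\oo I(y)$ is filtered by the $I(y-\epsilon_a)$. For regular $y$, put
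\[\delta(y)=\sum_{a<b}\left\lceil\frac{y_b-y_a}{p}\right\rceil.\]

\begin{proposition}\label{prop:verlinde-bott}
Let $x\in\mathfrak A$. The complex $\Phi^xI(y)$ is acyclic unless $y$ is regular and $\overline y=x$. In that case its cohomology is one-dimensional and lies in degree $\delta(y)$.
\end{proposition}

\begin{proof}
The first assertion follows from the linkage principle \cite[II.6.13, II.6.17]{jantzen}. Call a regular $y$ \emph{good} if it satisfies the second assertion. Since $I(\rho)=\kk$, the vector $\rho$ is good. We show that two kinds of moves preserve goodness.

(i) Suppose that $y$ is good and that $y'=y\pm\epsilon_a$ is regular. Then $y$ and $y'$ lie in the same alcove, so $\delta(y)=\delta(y')$. We treat the plus sign; the minus sign is handled with $W^\vee$. The regular vectors among the $y+\epsilon_c$ lie in one alcove, so no two of them are conjugate. By the first assertion and \eqref{eq:fusion},
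\[H^i\Phi^{\overline{y'}}I(y')\simeq H^i\Phi^{\overline{y'}}(W\oo I(y))\simeq H^i\Phi^{\overline y}I(y).\]
Thus $y'$ is good.

(ii) Suppose that $a<b$, that $y_a\equiv y_b\pmod p$, and that $y+\epsilon_a$ and $y+\epsilon_b$ are regular. The complexes $I(y)$, $W\oo I(y)$, and $I(y+\epsilon_c)$ for $c\neq a,b$, are all negligible. The filtration of $W\oo I(y)$ therefore gives
\[H^{i+1}\Phi^xI(y+\epsilon_b)\simeq H^i\Phi^xI(y+\epsilon_a).\]
Also $\delta(y+\epsilon_b)=\delta(y+\epsilon_a)+1$, because regularity ensures that only the summand indexed by $(a,b)$ changes. Hence $y+\epsilon_a$ is good if and only if $y+\epsilon_b$ is.

It remains to check that these moves connect all regular vectors. The affine Weyl group permutes the moves, so it is enough to connect $\mathfrak A$ and to cross each of its walls. By lowering $x_{m-1},\dots,x_1$ in turn, we join any $x\in\mathfrak A$ to $\rho+(x_m,\dots,x_m)$. Since $m<p$, raising the coordinates from left to right joins consecutive vectors of this form. So $\mathfrak A$ is connected by moves (i). For $m\geq 2$, move (ii) with $y=\rho-\epsilon_a$ crosses the wall $x_a=x_{a+1}$. With $y=(p-1,m-2,\dots,1,0)-\epsilon_m$ it crosses the wall $x_1-x_m=p$.
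\end{proof}

\subsection{Negligible bundles}

\begin{lemma}\label{lem:negligible}
If $\mu_1\leq m-1$ and $\mu$ is not $(m-1)$-special, then $\RG(\mathbb PW,T_{\mu'}\Omega_W(f))$ is negligible for all $f\in\ZZ$.
\end{lemma}

\begin{proof}
Let $\mc N$ be the class of $G$-equivariant bundles on $\mathbb PW$ all of whose twists have negligible cohomology complexes. It is closed under extensions and direct summands. By the Euler sequence, it is also closed under tensoring with $\Omega_W$.

By hypothesis $\mu'_1-\mu'_{m-1}\geq p-m+2$. Subtracting fundamental weights one at a time, we can write $\mu'=\kappa+(1^{a_1})+\dots+(1^{a_r})$, where $\kappa$ is dominant and $\kappa_1-\kappa_{m-1}=p-m+2$. Then $\kappa+(m-2,\dots,0)$ has two entries that are congruent modulo $p$. By linkage, the same is true for every weight $\nu$ occurring in a good filtration of the $\GL_{m-1}$-module $T(\kappa)$. The cohomology of each twist of $\mathbb S_\nu\Omega_W$ is thus of the form $I(y)$ with $y$ not regular, and so $T_\kappa\Omega_W\in\mc N$.

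Comparing highest weights shows that $T_{\mu'}\Omega_W$ is a summand of $T_\kappa\Omega_W\oo\bigotimes_i\bw^{a_i}\Omega_W$. As $a_i<p$, each $\bw^{a_i}\Omega_W$ is a summand of $\Omega_W^{\oo a_i}$. Hence $T_{\mu'}\Omega_W\in\mc N$.
\end{proof}

\section{Frobenius pushforwards}\label{sec:frobenius}

We now work with $\mathbb T$-equivariant vector bundles on $U=\operatorname{Spec}(S)\setminus\{0\}$, whose cohomology groups are $\ZZ^n$-graded. The pullback of an equivariant bundle $\mc E$ on $\PP$ is again denoted by $\mc E$. It satisfies $H^i(U,\mc E)=\bigoplus_eH^i(\PP,\mc E(e))$, so the notation $h^i(\mc E)=[H^i(U,\mc E)]$ agrees with that of the Introduction. On $U$ we have exact sequences
\begin{equation}\label{eq:koszul-U}
0\lra\Omega^a\lra\bw^aV\oo\mc O_U\lra\Omega^{a-1}\lra0.
\end{equation}
For $1\leq c\leq n-2$, the intermediate cohomology of $\Omega^c$ is one-dimensional. It is spanned by the class $\xi_c\in H^c(U,\Omega^c)$ of weight zero obtained by splicing these sequences. We call a bundle \defi{free} if it comes from a graded free $S$-module.

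\begin{lemma}\label{lem:splitting}
If the intermediate cohomology of $\mc F$ is concentrated in weight zero, then $\mc F$ is the direct sum of a free bundle and $\mc G=\bigoplus_{c=1}^{n-2}H^c(U,\mc F)\oo\Omega^c$.
\end{lemma}

\begin{proof}
Let $1\leq c\leq n-2$. Up to sign, the map $\varphi\mapsto\varphi(\xi_c)$ is the composite of the connecting maps
\[\Hom(\Omega^c,\mc F)\lra\Ext^1(\Omega^{c-1},\mc F)\lra\cdots\lra\Ext^c(\mc O_U,\mc F)=H^c(U,\mc F).\]
By \eqref{eq:koszul-U}, the cokernel of the $i$-th map embeds in $(\bw^{c-i+1}V)^\vee\oo H^i(U,\mc F)$, whose weight zero part vanishes. The composite is therefore surjective in weight zero. This gives an equivariant map $\mc G\to\mc F$ that is an isomorphism on intermediate cohomology.

Add a free bundle $\mc L$ mapping onto the sections of $\mc F$, to get an exact sequence
\[0\lra\mc K\lra\mc G\oplus\mc L\lra\mc F\lra0.\]
The bundle $\mc K$ has no intermediate cohomology. Its module of sections thus has depth $n$, and $\mc K$ is free. The map $\mc G\oplus\mc L\to\mc F$ is surjective on $H^{n-2}$, so by Serre duality the map $\Ext^1(\mc F,\mc K)\to\Ext^1(\mc G\oplus\mc L,\mc K)$ is injective. This map kills the class of the sequence, which therefore splits. Since the $\Omega^c$ are indecomposable and not free, the Krull--Schmidt theorem completes the proof.
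\end{proof}

Let $\phi:U\to U$ be the finite flat morphism that raises the coordinates to the $p$-th power.

\begin{proposition}\label{prop:frobenius}
Suppose that all weights of the intermediate cohomology of $\mc E$ lie in $\{0,\dots,p-1\}^n$. There is a Laurent polynomial $g$ with non-negative coefficients such that, for every equivariant bundle $\mc M$ and $0\leq i\leq n-2$,
\[h^i(\mc E\oo\phi^*\mc M)=g\cdot F\big(h^i(\mc M)\big)+\sum_{c=1}^{n-2}h^c(\mc E)\cdot F\big(h^i(\Omega^c\oo\mc M)\big).\]
\end{proposition}

\begin{proof}
Sorting weights by their residues modulo $p$ gives $\phi_*\mc E=\bigoplus\mc F_{\underline a}$, with $\underline a\in\{0,\dots,p-1\}^n$. Here weight $\underline w$ in $\mc F_{\underline a}$ corresponds to weight $\underline a+p\underline w$ in $\mc E$. By the projection formula,
\[h^i(\mc E\oo\phi^*\mc M)=\sum_{\underline a}z^{\underline a}\cdot F\big(h^i(\mc F_{\underline a}\oo\mc M)\big).\]
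The hypothesis says that for $1\leq c\leq n-2$, the group $H^c(U,\mc F_{\underline a})$ is $H^c(U,\mc E)_{\underline a}$ placed in weight zero. So Lemma~\ref{lem:splitting} applies to $\mc F_{\underline a}$. If $g_{\underline a}$ is the character of a basis of its free summand, the formula holds with $g=\sum z^{\underline a}F(g_{\underline a})$.
\end{proof}

\section{Cohomology characters}\label{sec:characters}

We can now prove the remaining theorems of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:bott}]
We will show that for all $j,e\in\ZZ$,
\begin{equation}\label{eq:Z-all-degrees}
[H^j\Phi_{\la'}Z_e(S)]=\begin{cases}\ell_{\mu(k)}&\text{if }(j,e)=(c_k,t_k)\text{ for some }k,\\0&\text{otherwise.}\end{cases}
\end{equation}
This suffices by \eqref{eq:H=Z}, since a module with the character of $L_{\mu(k)}V$ is isomorphic to it.

Put $x_k=c_k+m-k$ for $k\in\ZZ$. This sequence is strictly decreasing and satisfies $x_{k+m}=x_k-p$. Moreover, $x=(x_1,\dots,x_m)=\la'+\rho$ lies in $\mathfrak A$. By Lemma~\ref{lem:negligible}, only the $(m-1)$-special partitions $\mu$ in \eqref{eq:Z-decomp} contribute. For such $\mu$ we have $T_{\mu'}\Omega_W=\mathbb S_{\mu'}\Omega_W$, so
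\[\RG\big(\mathbb PW,T_{\mu'}\Omega_W(d)\big)=I(y),\qquad y=(d-e+m-1,\ \mu'_1+m-2,\ \dots,\ \mu'_{m-1}).\]
The vectors $y$ and $x$ have the same sum. By Proposition~\ref{prop:verlinde-bott}, the partition $\mu$ contributes exactly when they also have the same set of residues. This means that $y_1=x_k$ for some $k\in\ZZ$, which is the condition $e=t_k$, and that $\mu$ satisfies \eqref{eq:def-muk}. The contribution is then one copy of $L_{\mu(k)}V$, in degree $\delta(y)+d-e$.

It remains to compute $\delta(y)$. Since $y_2>\dots>y_m>y_2-p$, we have $\delta(y)=\sum_{a\geq2}\lceil(y_a-x_k)/p\rceil$. The entries $y_2,\dots,y_m$ have the same residues as $x_{k+1},\dots,x_{k+m-1}$, and the latter lie strictly between $x_k-p$ and $x_k$. Therefore
\[p\cdot\delta(y)=\sum_{a=2}^my_a-\sum_{i=1}^{m-1}x_{k+i}=\sum_{i=1}^mx_i-\sum_{i=0}^{m-1}x_{k+i}=p(k-1).\]
The degree is thus $k-1+d-t_k=c_k$, which proves \eqref{eq:Z-all-degrees}.
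\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
The complex $C^b$ has two non-zero cohomology modules, $B=H^0(C^b)$ and $H^b(C^b)=\kk$. The rest of the Koszul complex is a left resolution of $B$, with $\bw^aV\oo S(-a)$ in degree $-(a-b-1)$ for $b<a\leq n$. Put
\[Z^-=\Phi_{\la'}Z_e(B),\qquad Z^+=\Phi_{\la'}Z_e(C^b),\qquad\Theta=\Phi_{\la'}Z_e(\kk)[-b],\]
so that there is an exact triangle $Z^-\to Z^+\to\Theta\to Z^-[1]$.

If $e\leq d$ then $K_e(C^b)=Z_e(C^b)$, since only terms with $s\leq e$ occur in \eqref{eq:koszul-PW}. If $e>d$ then $K_e(\kk)=0$, so $K_e(C^b)\simeq K_e(B)$. For $1\leq i\leq n-2$, Lemmas~\ref{lem:K-vs-Z} and~\ref{lem:H-vs-K} now give
\begin{equation}\label{eq:two-cases}
H^i(\PP,\Omega^b\oo L_\la\Omega(e))\simeq\begin{cases}H^i(Z^+)&\text{if }e\leq d,\\H^i(Z^-)&\text{if }e>d.\end{cases}
\end{equation}

We next locate the cohomology of the three complexes. By \eqref{eq:Z-all-degrees}, the cohomology of $\Phi_{\la'}Z_f(S)$ lies in degree $u(f)$ and has Euler characteristic $\gamma_f$. By \eqref{eq:def-uv}, we have $u(f+1)=u(f)$ if $f$ is one of the $t_k$, and $u(f+1)=u(f)-1$ otherwise.

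The complex $Z^+$ is an iterated extension of the complexes $\bw^aV\oo\Phi_{\la'}Z_{e-a}(S)[a-b]$ with $0\leq a\leq b$. Their cohomology lies in degree $u(e-a)+b-a\geq u(e-b)=u$. Hence $H^i(Z^+)=0$ for $i<u$, and $Z^+$ has Euler characteristic $\chi^+$.

The complex $Z^-$ is an iterated extension of the complexes $\bw^aV\oo\Phi_{\la'}Z_{e-a}(S)[a-b-1]$ with $a>b$. Such a complex is acyclic unless $e-a$ is one of the $t_k$. In that case its cohomology lies in degree
\[u(e-a)-(a-b-1)=u(e-a+1)-(a-b-1)\leq u(e-b).\]
Hence $H^i(Z^-)=0$ for $i>u$, and $Z^-$ has Euler characteristic $\chi^-$.

Finally, $Z_e(\kk)=\bw^e(V\oo W)\oo I(y)[e-d]$, where $y=\rho+(d-e)\epsilon_1$. When $y$ is regular we have $\delta(y)=-(m-1)\lfloor(d-e)/p\rfloor$. By Proposition~\ref{prop:verlinde-bott} and \eqref{eq:fusion}, the cohomology of $\Theta$ lies in degree $v(e)+b=v$. The triangle shows that its character is $(-1)^v(\chi^+-\chi^-)$.

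The long exact sequence of the triangle now gives
\[H^i(Z^+)\simeq H^i(\Theta)\ \text{ for }i>u,\qquad H^i(Z^-)\simeq H^{i-1}(\Theta)\ \text{ for }i<u.\]
This determines the cohomology of $Z^+$ and $Z^-$ in every degree except $u$, and the Euler characteristics determine it in degree $u$. Substituting into \eqref{eq:two-cases} gives the four cases of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steinberg}]
Let $0\leq b\leq n-2$. All weights of $\bw^b\oo\mc P$ have entries at most $p$, so each of its composition factors $L_\nu$ has $\nu_1\leq p$. Apply Theorem~\ref{thm:reciprocity} with $m=p$. It shows that the intermediate cohomology of the twists of $L_\nu\Omega$ involves only modules $L_\mu V$ with $\mu_1\leq p-1$. Hence all weights of the intermediate cohomology of $\Omega^b\oo\mc P\Omega$ lie in $\{0,\dots,p-1\}^n$.

We have $\mc Q^{(1)}\Omega=\phi^*(\mc Q\Omega)$. Applying Proposition~\ref{prop:frobenius} to $\mc E=\Omega^b\oo\mc P\Omega$ for each $b$, we obtain a matrix $\bM$ of Laurent polynomials with non-negative coefficients such that
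\[\bH\big(\mc P\oo\mc Q^{(1)}\big)=\bM\cdot F\big(\bH(\mc Q)\big)\quad\text{for all }\mc Q.\]
Taking $\mc Q=\kk$ gives $\bH(\mc P)=\bM\cdot F(\bJ)$. Thus $\bM=\bM(\mc P)$, which proves \eqref{eq:one-step}.

A special partition $\la^0$ has all parts at most $p-1$. Steinberg's tensor product theorem \cite[II.3.17]{jantzen} therefore gives $L_{\la^0+p\nu}\simeq L_{\la^0}\oo L_\nu^{(1)}$ for every partition $\nu$. Formula \eqref{eq:product} follows from \eqref{eq:one-step} by induction on $s$.
\end{proof}

\end{document}
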